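\documentclass[12pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\uL}{\underline{L}}
\renewcommand{\Re}{\operatorname{Re}}
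\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The range of scales in large-scale analyticity]{The optimal range of scales in large-scale analyticity for periodic elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Kuusi and Smart proved that a solution of a periodic elliptic equation on scale~$R$ is approximated on scale~$r$ by a heterogeneous polynomial of degree~$m$ with error $(Cr/R)^{m+1}$, provided that $r\geq Cm$. We show that in two dimensions the estimate holds for all~$m$ and all $r\geq1$, even for measurable coefficients. Hence every entire solution in the plane is a convergent series of heterogeneous polynomials. In every dimension, we obtain the rate $((1+\ep)r/R)^{m+1}$ above the scale $C(\ep,d)\Lambda^{1/2}m$, where~$\Lambda$ is the ellipticity ratio. In each dimension $d\geq3$, this scale is optimal in both~$m$ and~$\Lambda$.
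\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and summary of results}
This paper is about the equation
\begin{equation}
\label{e.pde}
-\nabla\cdot\a\nabla u=0
\end{equation}
in dimension $d\geq2$. The field $\a:\R^d\to\R^{d\times d}$ is measurable and $\Z^d$--periodic, and for some $\Lambda\geq1$,
\begin{equation}
\label{e.ue}
|p|^2\leq p\cdot\a(x)p
\quad\mbox{and}\quad
|\a(x)p|^2\leq\Lambda\,p\cdot\a(x)p,
\qquad\forall x,p\in\R^d.
\end{equation}
We do not require~$\a$ to be symmetric. If it is, then~\eqref{e.ue} reads $I\leq\a\leq\Lambda I$.

For $m\in\N=\{0,1,\ldots\}$, let $\A^0_m$ be the space of entire solutions which are $O(|x|^m)$ at infinity. By a theorem of Avellaneda and Lin~\cite{AL} (see also~\cite{MS} and~\cite[Section~2]{AKS}), its elements are polynomials with periodic coefficients, and it has the same dimension as for the Laplacian. Armstrong, Kuusi and Smart~\cite[Theorem~1.1]{AKS} showed that these ``heterogeneous polynomials'' play the role of Taylor polynomials. Their \emph{large-scale analyticity} theorem gives $C(d,\Lambda)<\infty$ such that, if $R\geq2Cm$ and~$u$ is a solution in the cube~$Q_R$ of side~$R$, then some $\psi\in\A_m^0$ satisfies
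\begin{equation}
\label{e.AKS}
\|u-\psi\|_{\uL^2(Q_r)}\leq\Bigl(\frac{Cr}{R}\Bigr)^{m+1}\|u\|_{\uL^2(Q_R)},
\qquad\forall r\in[Cm,R].
\end{equation}
Here $\|u\|_{\uL^p(U)}:=(\fint_U|u|^p)^{1/p}$.

This is weaker than Taylor's theorem for harmonic functions in two respects. The degree is limited by the scale, so one cannot send $m\to\infty$ and expand~$u$ in a series. Also, the estimate gives no decay unless $r/R$ is below a small constant depending on~$\Lambda$. It is observed in~\cite{AKS} that the first limitation cannot be removed in general: one adds a variable to the compactly supported eigenfunction of Filonov~\cite{Fil}, which itself requires three dimensions. The authors also state that they do not expect smoothness of~$\a$ to help in relaxing it.

We show that the restriction $r\geq Cm$ can be removed if and only if $d=2$. In the plane,~\eqref{e.AKS} holds for all~$m$ down to the unit scale, although the solutions involved may then oscillate much faster than the coefficients. For $d\geq3$, we identify the minimal scale as $\Lambda^{1/2}m$ for large~$m$. Above that scale, in every dimension, we replace the ratio $Cr/R$ by $(1+\ep)r/R$.

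The estimate~\eqref{e.AKS} is the main input to the doubling and three-ellipsoid inequalities of~\cite{KZZ,AKS2}, where the constants depend on~$\Lambda$ in an unspecified way. The dependence of homogenization on~$\Lambda$ has been studied for random coefficients in~\cite{AK,AKL}, the second of which reaches a polynomial scale, and higher-order regularity in that setting is treated in~\cite{Lo}. We know of no earlier result which gives the sharp rate in~\eqref{e.AKS}, the sharp dependence of its minimal scale on~$\Lambda$, or the estimate itself for $r\ll m$.

\subsection*{Statement of the main results}
Let $\ahom$ be the homogenized matrix, which also satisfies~\eqref{e.ue}. Let~$\overline{\mathbf s}$ be its symmetric part and $\bar\mu\in[1,\Lambda]$ the smallest eigenvalue of~$\overline{\mathbf s}$. We set
\begin{equation*}
\q:=(\overline{\mathbf s}/\bar\mu)^{1/2}
\quad\mbox{and}\quad
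E_r:=\q B_r .
\end{equation*}
Thus~$E_r$ is the ellipsoid adapted to~$\ahom$ whose shortest semiaxis is~$r$.

\begin{theorem}[Sharp large-scale analyticity]
\label{t.sharp}
For each $\ep\in(0,1)$, there exists $C(\ep,d)<\infty$ with the following property. Let $m\in\N$ and $R\geq C\Lambda^{1/2}(m+1)$, and let $u\in H^1(E_R)$ solve~\eqref{e.pde}. Then there exists $\psi\in\A_m^0$ such that, for every $r\in[C\Lambda^{1/2}(m+1),R]$,
\begin{equation}
\label{e.sharp}
\|u-\psi\|_{\uL^2(E_r)}\leq C\Lambda^{C}\Bigl(\frac{(1+\ep)r}{R}\Bigr)^{m+1}\|u\|_{\uL^2(E_R)}.
\end{equation}
\end{theorem}

Homogeneous harmonic polynomials show that $1+\ep$ cannot be replaced by a number less than one. The prefactor $C\Lambda^C$ can be absorbed into $(1+\ep)^{m+1}$ once $m\geq C\log(2\Lambda)$. We do not know whether its dependence on~$\Lambda$ is needed for smaller~$m$.

In two dimensions, no relation between the degree and the scale is required.

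\begin{theorem}[All degrees and all scales in the plane]
\label{t.plane}
Let $d=2$. There exists $C(\Lambda)<\infty$ with the following property. Let $m\in\N$ and $R\geq1$, and let $u\in H^1(B_R)$ solve~\eqref{e.pde}. Then there exists $\psi_m\in\A_m^0$ such that, for every $r\in[1,R]$,
\begin{equation}
\label{e.plane}
\|u-\psi_m\|_{\uL^2(B_r)}\leq\Bigl(\frac{Cr}{R}\Bigr)^{m+1}\|u\|_{\uL^2(B_R)}.
\end{equation}
\end{theorem}

The condition $r\geq1$ is needed already for $m=0$, because solutions are in general only H\"older continuous. Sending $m\to\infty$ gives analyticity in the literal sense.

\begin{corollary}
\label{c.series}
Let $d=2$. There exists $c(\Lambda)>0$ such that, if $R\geq c^{-1}$, then every solution $u\in H^1(B_R)$ is the sum in~$B_{cR}$ of a uniformly convergent series $\sum_m w_m$ with $w_m\in\A^0_m$. If~$u$ is an entire solution, then the series converges locally uniformly in~$\R^2$.
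\end{corollary}

In the plane, this removes the error $\exp(-cR)$ from~\cite[Corollary~1.2]{AKS}. It also gives an expansion of entire solutions without the assumption of slow exponential growth made in~\cite[Theorem~1.3]{AKS}.

Our last result shows that Theorem~\ref{t.plane} and its corollary fail in all other dimensions, and that the minimal scale in Theorem~\ref{t.sharp} is then the right one.

\begin{theorem}[Optimality of the minimal scale]
\label{t.example}
Let $d\geq3$. There exists $C(d)<\infty$ such that, for every $\Lambda\geq C$, there is a symmetric periodic field $I\leq\a\leq\Lambda I$ with $E_1\subseteq B_C$ and the following property. For every $R\geq3$, there is a nonzero solution $u\in H^1(E_R)$ such that
\begin{equation}
\label{e.example}
\inf_{m\in\N}\,\inf_{\psi\in\A_m^0}\|u-\psi\|_{L^2(B_3)}
\geq\frac1{C\Lambda}\exp\bigl(-C\Lambda^{-1/2}R\bigr)\|u\|_{\uL^2(E_R)}.
\end{equation}
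\end{theorem}

Indeed, suppose that~\eqref{e.sharp} holds for this field down to $r=\kappa m$, with any prefactor independent of~$m$ and any $A\geq1$ in place of $1+\ep$. Taking $R=2Ar$ and letting $m\to\infty$, we find that $\kappa\geq c(d)\Lambda^{1/2}/A$. The field is only measurable, and we make no claim about smooth coefficients when $d\geq3$.

\smallskip

We prove Theorem~\ref{t.sharp} by writing~$u$, up to a small error, as a superposition of complex Bloch solutions, and expanding each of them in the frequency. Bloch waves are a classical tool in homogenization~\cite{CV}, and their relation to integral representations and to~$\A^0_m$ was developed by Kuchment and Pinchover~\cite{KuP}. The power $\Lambda^{1/2}$ comes from an energy identity weighted by a positive Bloch wave of the adjoint operator.

Theorem~\ref{t.plane} reduces to a Schwarz lemma: a heterogeneous ``holomorphic polynomial''~$Z$ with~$m$ zeros in~$B_1$ grows at least like $|x|^m$ between any two scales. For $|x|\ll m$, the homogenized equation does not describe~$Z$. We homogenize the nonlinear equation for $\log Z$ instead. Its effective energy is a convex function~$\sigma$ which satisfies $\det\nabla^2\sigma=1$ away from a lattice, and this identity produces the exact exponent. The function~$\sigma$ is a continuum analogue of the surface tension of periodic dimer models, for which the Monge--Amp\`ere equation was found by Kenyon, Okounkov and Sheffield~\cite{KOS}. We take that idea from their work, although we use none of its results. The solutions that we use are relatives of the formal powers of Bers~\cite{B} and of the exponential solutions of Astala and P\"aiv\"arinta~\cite{AP}.

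\smallskip

Section~\ref{s.bloch} contains the estimates on Bloch waves, and Theorem~\ref{t.sharp} is proved in Section~\ref{s.sharp}. We construct and study~$\sigma$ in Section~\ref{s.sigma}, and deduce Theorem~\ref{t.plane} and Corollary~\ref{c.series} in Section~\ref{s.plane}. The example is built in Section~\ref{s.example}.

\section{Bloch waves and the homogenized symbol}
\label{s.bloch}

\subsection{Preliminaries}
In this section and the next, $C$ and~$c$ depend only on~$d$ and, once it has been fixed, on~$\ep$. The dot product on~$\CC^d$ is bilinear, and $\zeta\in\CC^d$ is always written $\zeta=\xi+i\eta$. We put $|p|_\a^2:=\Re(\bar p\cdot\a p)$ and $|p|_*:=|\q p|\geq|p|$. The second condition in~\eqref{e.ue} says that $p\cdot\a^{-1}p\geq\Lambda^{-1}|p|^2$ for real~$p$, so~$\a^t$ satisfies~\eqref{e.ue} as well. Hence
\begin{equation*}
|p|\leq|p|_\a\leq\Lambda^{1/2}|p|
\quad\mbox{and}\quad
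\max\{|\a p|,|\a^tp|\}\leq\Lambda^{1/2}|p|_\a,\qquad\forall p\in\CC^d.
\end{equation*}
On $\TT^d=\R^d/\Z^d$, we write $\langle\cdot\rangle$ for the mean, $\|\cdot\|$ for the~$L^2$ norm and $\|F\|_\a^2:=\langle|F|_\a^2\rangle$. The space of mean-zero functions in $H^1(\TT^d;\CC)$ is~$H_0$. Define
\begin{equation*}
\cB_\zeta(v,w):=\bigl\langle(\nabla-\zeta)w\cdot\a(\nabla+\zeta)v\bigr\rangle,
\quad
S:=\bigl\{\zeta:|\xi|\leq\tfrac12\Lambda^{-1/2},\ \eta\in[-\pi,\pi]^d\bigr\}.
\end{equation*}
For $\zeta\in S$, Fourier series give $\pi\|v-\langle v\rangle\|\leq\|(\nabla+\zeta)v\|$. Since
\begin{equation}
\label{e.Bvv}
\cB_\zeta(v,\bar v)=\bigl\langle\overline{(\nabla+\zeta)v}\cdot\a(\nabla+\zeta)v\bigr\rangle-2\bigl\langle\bar v\,\xi\cdot\a(\nabla+\zeta)v\bigr\rangle,
\end{equation}
we have $\Re\cB_\zeta(v,\bar v)\geq\frac12\|(\nabla+\zeta)v\|_\a^2\geq c\|v\|^2_{H^1}$ on~$H_0$. By the Lax--Milgram lemma, there are unique $\phi_\zeta,\phi^*_\zeta\in1+H_0$ and $\lambda(\zeta)\in\CC$ such that
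\begin{equation*}
\cB_\zeta(\phi_\zeta,w)=\lambda(\zeta)\langle w\rangle=\cB_\zeta(w,\phi_\zeta^*),\qquad\forall w\in H^1(\TT^d).
\end{equation*}
They are holomorphic in~$\zeta$ near~$S$, and
\begin{equation}
\label{e.crude}
\|\phi_\zeta-1\|_{H^1}+\|\phi^*_\zeta-1\|_{H^1}\leq C\Lambda^{1/2}|\zeta|.
\end{equation}
The Taylor coefficients of~$\phi_\zeta$ and~$-\lambda(\zeta)$ at zero are the correctors and homogenized tensors of~\cite{AKS}. If $\lambda(\zeta)=0$, then $e^{\zeta\cdot x}\phi_\zeta$ solves~\eqref{e.pde}.

\subsection{Estimates for the symbol}
The next lemma applies to all $\eta\in[-\pi,\pi]^d$, and not only to small~$\eta$.

\begin{lemma}
\label{l.symbol}
Let $0<\delta\leq c\Lambda^{-1/2}$, and let $\zeta\in S$ satisfy $|\xi|_*\leq\delta$. If either $|\lambda(\zeta)|\leq\bar\mu\delta^2$ or $|\zeta|_*\leq\delta/2$, then
\begin{equation}
\label{e.symbol}
|\lambda(\zeta)+\zeta\cdot\ahom\zeta|\leq C\Lambda^{1/2}\delta\,\bar\mu|\zeta|_*^2 .
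\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=\phi_\zeta$, $F=\a(\nabla+\zeta)\phi$ and $\cE=\|(\nabla+\zeta)\phi\|_\a^2$. Then $\|\phi-1\|^2\leq\cE$ and $\|F\|^2\leq\Lambda\cE$.

\emph{Step 1.} We show that, for all $\zeta\in S$,
\begin{equation}
\label{e.star}
|\lambda(\zeta)+\zeta\cdot\ahom\zeta|\leq2(\Lambda\bar\mu\cE)^{1/2}|\zeta||\zeta|_* .
\end{equation}
Let $\chi\in H_0$ be the first-order corrector of~$\a^t$ with slope~$\zeta$, and set $P=\zeta+\nabla\chi$. Then $\a^tP$ is divergence free with mean~$\ahom^t\zeta$, and $\|\chi\|^2\leq\|P\|_\a^2=\bar\mu|\zeta|_*^2$. Therefore
\begin{align*}
\lambda(\zeta)=\cB_\zeta(\phi,1-\chi)&=-\langle P\cdot F\rangle+\langle\chi\,\zeta\cdot F\rangle\\
&=-\zeta\cdot\ahom\zeta-\zeta\cdot\langle(\phi-1)\a^tP\rangle+\langle\chi\,\zeta\cdot F\rangle,
\end{align*}
which gives~\eqref{e.star}.

\emph{Step 2.} We show that, if $\zeta=\xi$ is real and $\kappa:=\Lambda^{1/2}|\xi|\leq c$, then
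\begin{equation}
\label{e.real}
|\lambda(\xi)|\leq C\bar\mu|\xi|_*^2\leq C\kappa^2
\quad\mbox{and}\quad
\tfrac12\leq\phi^*_\xi\leq2 .
\end{equation}
By~\eqref{e.Bvv} and $\lambda=-\xi\cdot\langle F\rangle$, we have $\cE+\lambda=2\langle(\phi-1)\xi\cdot F\rangle$. So $\cE\leq2|\lambda|$, and~\eqref{e.star} gives the first claim. Since $\phi^*_\xi$ is the function $\phi_{-\xi}$ of the field~$\a^t$, it suffices to prove the second for~$\phi$. By the De Giorgi--Nash theorem, $M:=\|\phi\|_{L^\infty}$ is finite, and clearly $M\geq1$. Testing with $w=(\phi-k)_+$, where $|k|\leq M$, gives
\begin{equation*}
\|\nabla w\|_\a^2=\lambda\langle w\rangle-\langle\phi\nabla w\cdot\a\xi\rangle+\langle w\,\xi\cdot\a\nabla w\rangle+\langle w\phi\,\xi\cdot\a\xi\rangle .
\end{equation*}
Thus $\|\nabla w\|_\a\leq C\kappa M|\{\phi>k\}|^{1/2}$. If~$k$ is at least a median of~$\phi$ and $l>k$, then the Sobolev inequality yields
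\begin{equation*}
(l-k)|\{\phi>l\}|^{1-1/d}\leq C\kappa M|\{\phi>k\}| .
\end{equation*}
By Stampacchia's iteration,~$\phi$ exceeds its median by at most $C\kappa M$. The same holds for~$-\phi$. Hence $\osc\phi\leq C\kappa(1+\osc\phi)$, and~\eqref{e.real} follows.

\emph{Step 3.} Let~$\zeta$ be as in the statement and put $\omega=\phi^*_{2\xi}$. Both~$\phi$ and~$\omega$ are bounded, so we may test with~$\bar\phi\omega$. We have
\begin{equation*}
(\nabla-\zeta)(\bar\phi\omega)=\omega\overline{(\nabla+\zeta)\phi}+\bar\phi(\nabla-2\xi)\omega,
\quad
2\Re\bigl(\bar\phi(\nabla+\zeta)\phi\bigr)=(\nabla+2\xi)|\phi|^2 .
\end{equation*}
Taking real parts and using the equation for~$\omega$, we obtain
\begin{equation*}
\Re\bigl(\lambda(\zeta)\langle\bar\phi\omega\rangle\bigr)=\bigl\langle\omega|(\nabla+\zeta)\phi|_\a^2\bigr\rangle+\tfrac12\lambda(2\xi)\|\phi\|^2 .
\end{equation*}
If $|\lambda(\zeta)|\leq\bar\mu\delta^2$, then~\eqref{e.real} gives $\cE\leq C\bar\mu\delta^2(1+\cE)$. As $\bar\mu\delta^2\leq c^2$, we get $\cE\leq C\bar\mu\delta^2$, and~\eqref{e.symbol} follows from~\eqref{e.star}. Finally, in the ball $|\zeta|_*\leq\delta/2$, the estimate~\eqref{e.symbol} improves $|\lambda|\leq\bar\mu\delta^2$ to $|\lambda|\leq\frac12\bar\mu\delta^2$. Since $\lambda(0)=0$, these bounds hold in the whole ball by continuity.
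\end{proof}

\subsection{Curves of Bloch solutions}
\label{ss.curves}
Fix $\ep\in(0,\frac1{100}]$. Applying Lemma~\ref{l.symbol} with $20\delta$ in place of~$\delta$, we choose $\delta=c(\ep,d)\Lambda^{-1/2}$ such that, for $\zeta\in S$,
\begin{align}
\label{e.near}
|\lambda(\zeta)+\zeta\cdot\ahom\zeta|&\leq\ep\bar\mu|\zeta|_*^2&&\mbox{if }|\zeta|_*\leq10\delta,\\
\label{e.far}
|\lambda(\zeta)|&\geq\delta^2&&\mbox{if }|\xi|_*\leq\delta\mbox{ and }|\eta|_*\geq2\delta .
\end{align}
For~\eqref{e.far}, we used that $|\zeta\cdot\ahom\zeta|\geq\bar\mu(|\eta|_*^2-|\xi|_*^2)\geq\frac35\bar\mu|\zeta|_*^2$ in that range.

Let $\nu,\omega\in\R^d$ be orthonormal for~$|\cdot|_*$, and let $t\in\CC$ with $|t|<5\delta$. By~\eqref{e.near} and Rouch\'e's theorem, the function $y\mapsto t^{-2}\lambda(t(y\nu+i\omega))$, like $\bar\mu(1-y^2)$, has exactly one zero~$y(t)$ in $|y-1|<3\ep$. This zero is holomorphic in~$t$, and $y(0)=1$ by~\eqref{e.crude} and~\eqref{e.star}. We obtain the entire solutions
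\begin{equation*}
U_{t,\nu,\omega}:=e^{\zeta(t)\cdot x}\phi_{\zeta(t)}=1+\sum_{k\geq1}t^kU^{(k)}_{\nu,\omega},
\qquad\zeta(t):=t(y(t)\nu+i\omega).
\end{equation*}
Each $U^{(k)}_{\nu,\omega}$ is a solution and a polynomial of degree at most~$k$ with periodic coefficients. So its real and imaginary parts belong to~$\A_k^0$. For $x\in E_r$, we have $|\zeta(t)\cdot x|\leq(1+3\ep)r|t|$. Cauchy's estimate therefore gives
\begin{equation}
\label{e.cauchy}
\bigl\|U^{(k)}_{\nu,\omega}\bigr\|_{\uL^2(E_r)}\leq CT^{-k}e^{(1+3\ep)rT},\qquad\forall r\geq1,\ T\in(0,4\delta].
\end{equation}

\section{Sharp large-scale analyticity}
\label{s.sharp}

We keep~$\ep$ and~$\delta$ as above, and let~$\sK$ denote constants of the form~$C\Lambda^C$. The first step is to represent a solution by means of the functions~$U_{t,\nu,\omega}$. Given~$\nu$, we write~$d\omega$ for the uniform probability measure on the vectors~$\omega$ such that $\nu,\omega$ are orthonormal for~$|\cdot|_*$.

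\begin{lemma}
\label{l.rep}
Let $R\geq2$, and let $u\in H^1(E_R)$ be a solution with $\|u\|_{\uL^2(E_R)}=1$. There are at most~$C$ vectors~$\nu_j$ with $|\nu_j|_*=1$, and functions~$b_j$ with
\begin{equation}
\label{e.b}
|b_j(t,\omega)|\leq\sK t^{-1}e^{-(1-6\ep)tR},
\end{equation}
such that $u_0:=\sum_j\int\!\int_0^{2\delta}b_j(t,\omega)(U_{t,\nu_j,\omega}-1)\,dt\,d\omega$ satisfies
\begin{equation*}
\inf_{a\in\CC}\|u-u_0-a\|_{\uL^2(E_r)}\leq\sK e^{-\ep\delta R/2},\qquad\forall r\in[1,(1-3\ep)R].
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Step 1.} The Floquet decomposition. Let~$\varphi$ be a cutoff supported in $E_{(1-\ep/2)R}$, equal to one on $E_{(1-\ep)R}$, with $|\nabla\varphi|\leq C/R$. Split the support of~$\nabla\varphi$ into at most~$C$ sets $D_j\subseteq\{\nu_j\cdot x\geq(1-2\ep)R\}$, where $|\nu_j|_*=1$. By the equation,
\begin{equation*}
\int\nabla W\cdot\a\nabla(\varphi u)=\sum_jg_j(W),
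\quad
g_j(W):=\int_{D_j}\bigl(u\nabla W\cdot\a\nabla\varphi-W\nabla\varphi\cdot\a\nabla u\bigr).
\end{equation*}
If $\xi=s\nu_j$ with $s\geq0$ and~$w$ is periodic, then the Caccioppoli inequality gives
\begin{equation}
\label{e.g}
|g_j(e^{-\zeta\cdot x}w)|\leq\sK|E_R|e^{-(1-2\ep)sR}\bigl(R^{-1}\|(\nabla-\zeta)w\|+R^{-2}\|w\|\bigr).
\end{equation}
For $\zeta\in S$ with $\lambda(\zeta)\neq0$, the problem $\cB_\zeta(v,w)=g_j(e^{-\zeta\cdot x}w)$ on $H^1(\TT^d)$ has the unique solution
\begin{equation}
\label{e.v}
v_j(\zeta)=v_j^0(\zeta)+\lambda(\zeta)^{-1}g_j(e^{-\zeta\cdot x}\phi^*_\zeta)\,\phi_\zeta .
\end{equation}
Here~$v_j^0$ solves the coercive problem on~$H_0$ and is holomorphic near~$S$. By uniqueness, $e^{\zeta\cdot x}v_j(\zeta)$ extends $2\pi\Z^d$--periodically in~$\eta$, and for $\eta\in[-\pi,\pi]^d\setminus\{0\}$,
\begin{equation*}
\sum_jv_j(i\eta)=\sum_{n\in\Z^d}e^{-i\eta\cdot(x+n)}(\varphi u)(x+n).
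\end{equation*}
Let~$f$ have mean zero on~$E_r$ and satisfy $\|f\|_{\uL^2(E_r)}=1$. Then
\begin{equation*}
\fint_{E_r}fu=\sum_j\fint_{[-\pi,\pi]^d}I_j(i\eta)\,d\eta,
\qquad I_j(\zeta):=\fint_{E_r}fe^{\zeta\cdot x}v_j(\zeta).
\end{equation*}
These integrals converge, because $I_j(i\eta)=O(|\eta|^{-1})$ by~\eqref{e.near} and $\int f=0$. If $\xi=s\nu_j$ with $s\in[\delta,4\delta]$ and $|\lambda(\zeta)|\geq\delta^2$, then~\eqref{e.g} and~\eqref{e.v} give
\begin{equation}
\label{e.I}
|I_j(\zeta)|\leq\sK R^de^{-\ep\delta R}\leq\sK e^{-\ep\delta R/2}.
\end{equation}

\emph{Step 2.} The shift of the contour. Fix~$j$ and drop it from the notation. Write $\zeta=z\nu+it\omega$, with $z=s+i\tau$ and $t\geq0$. In these coordinates,
\begin{equation*}
\zeta\cdot\ahom\zeta=\bar\mu(z^2-t^2)
\quad\mbox{and}\quad
d\eta=C(\det\q)^{-1}t^{d-2}\,d\tau\,dt\,d\omega .
\end{equation*}
Let $\mathcal Q:=\{\eta:|\tau|<4\delta,\ t<2\delta\}$. For $0<t<2\delta$, we have $|z^2-t^2|\geq\frac35(|z|^2+t^2)$ on the boundary of the rectangle $[0,4\delta]+i[-4\delta,4\delta]$. By~\eqref{e.near} and Rouch\'e's theorem, the only zero of~$\lambda$ in this rectangle is $z=ty(t)$. Cauchy's estimate on the disc of radius~$t$ about it gives $|\partial_z\lambda|\geq t$ there.

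On~$\mathcal Q$, we use the residue theorem to replace the left side of the rectangle by the other three sides. On the complement of~$\mathcal Q$ in the torus, we move~$s$ from~$0$ to~$\delta$, which is allowed by~\eqref{e.far}. Since $\partial_sI=-i\partial_\tau I$, this produces boundary terms only on the faces $\tau=\pm4\delta$ of~$\mathcal Q$. They cancel the parts $0\leq s\leq\delta$ of the horizontal sides of the rectangles. The bound~\eqref{e.I} holds on all the remaining contours.

By~\eqref{e.v}, the residues contribute $\int\!\int_0^{2\delta}b(t,\omega)\fint_{E_r}fU_{t,\nu,\omega}\,dt\,d\omega$, where~$b$ does not depend on~$f$ or~$r$. At the pole, $s\geq(1-3\ep)t$. Hence~\eqref{e.crude} and~\eqref{e.g} give
\begin{equation*}
|b(t,\omega)|\leq\sK R^dt^{d-3}(tR^{-1}+R^{-2})e^{-(1-5\ep)tR}.
\end{equation*}
This implies~\eqref{e.b}, as $d\geq2$. Taking the supremum over~$f$ completes the proof.
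\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}]
Normalize~$u$ as in Lemma~\ref{l.rep}. Define~$\psi_0$ by replacing $U_{t,\nu_j,\omega}-1$ with $\sum_{k=1}^mt^kU^{(k)}_{\nu_j,\omega}$ in the formula for~$u_0$. Set $n=m+1$ and $r_0=2n/(\ep\delta)$. For $r\in[r_0,R]$, put $\rho=(1+3\ep)r$ and $R'=(1-7\ep)R$. We claim that
\begin{equation}
\label{e.modconst}
\inf_{a\in\CC}\|u-\psi_0-a\|_{\uL^2(E_r)}\leq\sK\Bigl(\frac{\rho}{(1-\ep)R'}\Bigr)^n\leq\sK\Bigl(\frac{(1+13\ep)r}R\Bigr)^n .
\end{equation}

Suppose first that $\rho\leq(1-\ep)R'$. By~\eqref{e.cauchy}, the tail $\sum_{k\geq n}t^kU^{(k)}$ has norm at most $C(t/T)^ne^{\rho T}$ whenever $t/(1-\ep)\leq T\leq4\delta$. For $t\leq1/R'$, we take $T=1/\rho$ and get the bound $C(t\rho)^n$. For $1/R'\leq t\leq2\delta$, we take $T=\min\{tR'/\rho,4\delta\}$. Since $T^{-n}e^{\rho T}$ increases for $T\geq n/\rho$, and $n/\rho\leq4\delta$, this gives the bound $C(\rho/R')^ne^{tR'}$. Integrating against~\eqref{e.b}, we obtain $\|u_0-\psi_0\|_{\uL^2(E_r)}\leq\sK(\rho/R')^n$. Also $e^{-\ep\delta R/2}\leq e^{-nR/r}\leq(r/R)^n$, so~\eqref{e.modconst} follows from the lemma.

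Suppose next that $\rho>(1-\ep)R'$. Then $\|u\|_{\uL^2(E_r)}\leq C$, and~\eqref{e.cauchy} with $T=k/\rho$ gives
\begin{equation*}
\|\psi_0\|_{\uL^2(E_r)}\leq\sK\sum_{k=1}^m\Bigl(\frac{e\rho}k\Bigr)^k\frac{(k-1)!}{(R')^k}\leq\sK\sum_{k=1}^m\Bigl(\frac\rho{R'}\Bigr)^k .
\end{equation*}
This again implies~\eqref{e.modconst}.

By~\eqref{e.modconst}, the means of $u-\psi_0$ over~$E_r$ and $E_{\max\{r/2,r_0\}}$ differ by at most $\sK((1+13\ep)r/R)^n$. Summing over dyadic radii, we see that~\eqref{e.modconst} holds for all~$r$ with~$a$ equal to the mean over~$E_{r_0}$. We set $\psi=\Re(\psi_0+a)$ and rename~$\ep$.
\end{proof}

\section{Exponential solutions and the surface tension}
\label{s.sigma}

\subsection{Preliminaries}
In this section and the next, $d=2$ and constants may depend on~$\Lambda$. Let~$J$ be the rotation by~$\pi/2$ and $p\wedge q:=Jp\cdot q$. For $Y\in\CC^2$, put $\det Y:=\Re Y\wedge\Im Y$, so that $\det\nabla f$ is the Jacobian of $f:\R^2\to\CC$. Integration by parts shows that, for Lipschitz~$\varphi$ of compact support,
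\begin{equation}
\label{e.null}
\Bigl|\int\varphi(\det\nabla w-\det\nabla w')\Bigr|\leq C\int|\nabla\varphi||w-w'|(|\nabla w|+|\nabla w'|).
\end{equation}

We call $f\in H^1_{\rm loc}$ \emph{$\a$--holomorphic} if, almost everywhere,
\begin{equation*}
\nabla f(x)\in\mathcal H(x):=\{p+iJ\a(x)p:p\in\R^2\}.
\end{equation*}
These functions form a real vector space. In a disc, their real parts are exactly the solutions of~\eqref{e.pde}. Since $\det Y\geq c|Y|^2$ on~$\mathcal H(x)$, they are $K$--quasiregular for some $K(\Lambda)$. We use the following standard facts, for which we refer to~\cite{AIM}.

A nonconstant $K$--quasiregular map is a holomorphic function composed with a $K$--quasiconformal homeomorphism~$H$ of the plane, and we may take $H(0)=0$. So its zeros are isolated and have positive index, and the theorems of Liouville and Rouch\'e hold. Locally uniform limits of such maps are $K$--quasiregular, and Hurwitz's theorem holds. Every such~$H$ satisfies
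\begin{equation}
\label{e.qs}
\frac{|H(x)-H(z)|}{|H(y)-H(z)|}\leq C\max\{t^K,t^{1/K}\},\qquad t=\frac{|x-z|}{|y-z|}.
\end{equation}
Finally, there is $p(K)>2$ such that every $K$--quasiregular~$f$ satisfies
\begin{equation}
\label{e.meyers}
s^{-1}\osc_{B_s}f+\|\nabla f\|_{\uL^p(B_s)}\leq Cs^{-1}\inf_{a\in\R}\|\Re f-a\|_{\uL^2(B_{2s})}.
\end{equation}

The difference of two $\a$--holomorphic functions preserves orientation. We need a version of this for their logarithms.

\begin{lemma}
\label{l.compare}
Suppose that $g_1,g_2$ are continuous in a disc and $e^{g_1},e^{g_2}$ are $\a$--holomorphic. Then, for every Lipschitz $\varphi\geq0$ with compact support in the disc,
\begin{equation*}
\int\varphi\det\nabla(g_1-g_2)\geq-\pi\int|\nabla\varphi||\nabla(g_1-g_2)| .
\end{equation*}
\end{lemma}

\begin{proof}
Write $g_1-g_2=h+i\theta$, and note that $e^{i\Im g_j}\nabla g_j\in\mathcal H(x)$. At a point where $\theta\in\alpha+\pi\Z$, the vector $Y=\nabla g_1-e^{-i\alpha}\nabla g_2$ therefore belongs to $e^{-i\Im g_1}\mathcal H(x)$, and so $\det Y\geq c|Y|^2$. It follows that
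\begin{equation*}
\nabla h\wedge\nabla\theta\geq-C\operatorname{dist}(\theta,\pi\Z)^2|\nabla g_2|^2 .
\end{equation*}
Take a smooth~$\beta$ such that $|\beta(\theta)-\theta|\leq\pi$, $0\leq\beta'\leq C/\ep$, and~$\beta'$ is supported within distance~$\ep$ of~$\pi\Z$. Then
\begin{equation*}
\int\varphi\nabla h\wedge\nabla\theta=\int\varphi\beta'(\theta)\nabla h\wedge\nabla\theta-\int(\theta-\beta(\theta))\nabla h\wedge\nabla\varphi .
\end{equation*}
The first term on the right is at least $-C\ep\int\varphi|\nabla g_2|^2$. Let $\ep\to0$.
\end{proof}

\subsection{The surface tension}
We now find solutions which behave like $e^{\zeta\cdot x}$, with no restriction on the size of~$\zeta$. Put $\Omega:=\R^2\setminus\pi\Z^2$.

\begin{proposition}
\label{p.sigma}
There is a convex function $\sigma:\R^2\to\R$, smooth in~$\Omega$, such that
\begin{equation}
\label{e.sigma}
c|\eta|^2\leq\sigma(\eta)\leq C|\eta|^2,\qquad\det\nabla^2\sigma=1\quad\mbox{in }\Omega,
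\end{equation}
and the following holds. Let $\zeta=\xi+i\eta$ with $\eta\in\Omega$ and $J\xi=\nabla\sigma(\eta)$, and let~$B$ be a disc of radius $L\geq2$. Then there is a continuous~$g$ such that~$e^g$ is $\a$--holomorphic in the plane and
\begin{equation}
\label{e.planelike}
\osc_B\,(g-\zeta\cdot x)\leq C(|\zeta|+\log L).
\end{equation}
\end{proposition}

\begin{proof}
A \emph{pair with exponent~$\zeta$} is a map $(U,V)\in H^1_{\rm loc}(\R^2;\CC^2)$ such that $\nabla V=J\a\nabla U$ and $e^{-\zeta\cdot x}(U,V)$ is periodic. It defines the $\a$--holomorphic functions
\begin{equation*}
f_a:=\Re(aU)+i\Re(aV),\qquad a\in\CC .
\end{equation*}
If $\eta\in\Omega$, then $e^{\zeta_j}\notin\R$ for some~$j$. In that case every solution~$U$ with $e^{-\zeta\cdot x}U$ periodic belongs to a pair: given any~$V_0$ with $\nabla V_0=J\a\nabla U$, take
\begin{equation}
\label{e.V}
V=(V_0(\cdot+e_j)-V_0)/(e^{\zeta_j}-1).
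\end{equation}
Let~$\Gamma$ be the set of~$\zeta$ with $\eta\in\Omega$ for which there is a pair such that
\begin{equation}
\label{e.Gamma}
e^{-\zeta\cdot x}U\mbox{ has a continuous periodic logarithm, and }\Im(V/U)<0\mbox{ in }\R^2 .
\end{equation}
We will show that~$\Gamma$ is a complex curve and a graph over~$\Omega$.

\emph{Step 1.} Estimates on~$\Gamma$. Let $\zeta\in\Gamma$ and $a\neq0$. We have $f_a(x)=T_x(w)$, where $w=aU(x)$ and $T_x(w):=\Re w+i\Re(wV(x)/U(x))$. The real-linear map~$T_x$ is continuous and periodic in~$x$, and its eigenvalues~$1$ and $-\Im(V/U)$ are positive. So we may use the principal logarithm to define
\begin{equation*}
g_a:=\log a+\log U+\operatorname{Log}(T_x(w)/w).
\end{equation*}
Then $e^{g_a}=f_a$ and $g_a-\zeta\cdot x$ is bounded. The maps $s^{-1}g_a(s\,\cdot)$ are $K$--quasiregular and converge to $\zeta\cdot x$ as $s\to\infty$. Hence
\begin{equation}
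\label{e.cone}
\xi\wedge\eta\geq c|\zeta|^2>0 .
\end{equation}
It follows that~$g_a$ has degree one, so it is a $K$--quasiconformal homeomorphism.

There is an angle~$\alpha$ such that $|\cos(\arg w-\alpha)|\leq|T_0(w)|/(\|T_0\||w|)\leq1$ for all $w\neq0$. Choose $\arg a$ so that, for $w=aU(n)$, the left side is at least $cL^{-2}$ at each of the $O(L^2)$ lattice points~$n$ within distance~$2$ of~$B$. The oscillation of $g_a-\zeta\cdot x$ over these points is then at most $C\log L$. By~\eqref{e.qs}, we have $|g_a(x)-g_a(n)|\leq C|g_a(n+e_1)-g_a(n)|$ if $|x-n|\leq1$. This proves~\eqref{e.planelike} for $\zeta\in\Gamma$.

Next, apply Lemma~\ref{l.compare} and~\eqref{e.null} to two such logarithms, with the cutoff $\varphi(\cdot/s)$, and let $s\to\infty$. We get
\begin{equation}
\label{e.mono}
(J\xi-J\xi')\cdot(\eta-\eta')\geq0,\qquad\forall\zeta,\zeta'\in\Gamma .
\end{equation}

\emph{Step 2.} Uniqueness. Let $\zeta\in\Gamma$, and let~$f$ be $\a$--holomorphic with $e^{-\xi\cdot x}f$ bounded. Following Bers~\cite{B}, write $f=\alpha f_1+\beta f_i$ with real functions $\alpha,\beta$. These are bounded, and
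\begin{equation*}
f_1\nabla\alpha+f_i\nabla\beta=\nabla f-\alpha\nabla f_1-\beta\nabla f_i\in\mathcal H(x).
\end{equation*}
The maps $a\mapsto f_a(x)$ preserve orientation and have bounded distortion. So $\alpha+i\beta$ is quasiregular, and therefore constant. Consequently, every pair whose exponent has real part~$\xi$ is a linear combination of $(U,V)$ and $(\bar U,\bar V)$. These two have different multipliers under~$\Z^2$, so the pair is a multiple of one of them. We draw two conclusions. The kernel of~$\cB_\zeta$ on $H^1(\TT^2)$ is one-dimensional, and, by~\eqref{e.Gamma}, the map $\zeta\mapsto\xi$ is injective on~$\Gamma$.

\emph{Step 3.} Local structure. Let $\zeta_0\in\Gamma$. The forms~$\cB_\zeta$ define a holomorphic family of Fredholm operators of index zero. By Step~2 and Lyapunov--Schmidt reduction, the set where they have a kernel is, near~$\zeta_0$, the zero set of one holomorphic function, and the kernel varies continuously on it. By~\eqref{e.meyers} and~\eqref{e.V}, the corresponding pairs vary continuously in the locally uniform topology. So this zero set lies in~$\Gamma$ near~$\zeta_0$.

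Since~$\xi$ is injective on~$\Gamma$, the zero set is a curve. Let $t\mapsto\zeta(t)$ be an injective holomorphic parametrization of one of its branches. Then $t\mapsto\xi(t)$ is an injective planar harmonic map, and by Lewy's theorem~\cite{Le} its Jacobian does not vanish. The branch is therefore smooth and, by injectivity of~$\xi$, it is all of~$\Gamma$ near~$\zeta_0$. The real and imaginary parts of the identity $d\zeta_1\wedge d\zeta_2=0$ on~$\Gamma$ read
\begin{equation}
\label{e.forms}
d\xi_1\wedge d\xi_2=d\eta_1\wedge d\eta_2
\quad\mbox{and}\quad
d(J\xi\cdot d\eta)=0 .
\end{equation}
Thus $\eta:\Gamma\to\Omega$ is a local diffeomorphism. It is also injective: if $\eta=\eta'$ and $\xi\neq\xi'$, then moving~$\eta$ slightly in the direction $J(\xi'-\xi)$ contradicts~\eqref{e.mono}.

\emph{Step 4.} The image of~$\eta$ is closed in~$\Omega$. Let $\zeta^{k}\in\Gamma$ with $\eta^k\to\eta\in\Omega$. Normalize the pairs to have supremum one on $[0,1]^2$. By~\eqref{e.cone} and~\eqref{e.meyers}, a subsequence converges locally uniformly to a nonzero pair with some exponent $\zeta=\xi+i\eta$. By Hurwitz's theorem, each of its functions~$f_a$ vanishes either nowhere or identically. Suppose that $f_a\equiv0$ for some $a\neq0$. Then $f_{ae^{\zeta_j}}=f_a(\cdot+e_j)\equiv0$, and since one of the~$e^{\zeta_j}$ is not real, the pair vanishes. So $f_a(x)\neq0$ for all~$x$ and all $a\neq0$. This means that $U\neq0$ and $\Im(V/U)\neq0$ everywhere, and hence~\eqref{e.Gamma} passes to the limit.

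\emph{Step 5.} The set~$\Gamma$ is not empty. Take $U=U_{t,\nu,\omega}$ from Section~\ref{ss.curves}, with $\nu\wedge\omega>0$ and $t\downarrow0$. Its exponent is $\zeta=t\zeta_0+O(t^2)$, where $\zeta_0=\nu+i\omega$. By~\eqref{e.meyers}, $U\to1$ and $\osc V\to0$ uniformly on bounded sets. Averaging the equation $\nabla V=J\a\nabla U$ against $e^{-\zeta\cdot x}$ gives
\begin{equation*}
\langle e^{-\zeta\cdot x}V\rangle\zeta=J\langle\a(\nabla+\zeta)\phi_\zeta\rangle=J\ahom\zeta+O(t^2).
\end{equation*}
So~$V$ tends to a constant~$\tau$ with $\tau\zeta_0=J\ahom\zeta_0$. Taking the wedge product with~$\bar\zeta_0$ gives $2i\tau\,\nu\wedge\omega=\bar\zeta_0\cdot\ahom\zeta_0$, which has positive real part. Hence $\Im\tau<0$, and $\zeta\in\Gamma$ for small~$t$.

\emph{Step 6.} Conclusion. As~$\Omega$ is connected,~$\Gamma$ is the graph of a smooth map $\xi:\Omega\to\R^2$. The closed form $J\xi\cdot d\eta$ is bounded near each puncture by~\eqref{e.cone}, so it has no periods. It is thus the differential of a locally Lipschitz function~$\sigma$ on~$\R^2$ with $\sigma(0)=0$. This function is convex by~\eqref{e.mono}, and~\eqref{e.sigma} follows from~\eqref{e.cone} and~\eqref{e.forms}.
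\end{proof}

\subsection{Growth for the effective equation}
In this subsection,~$\sigma$ stands for any one of the functions $\sigma_m(\eta):=m^{-2}\sigma(m\eta)$. We use only that it is convex, satisfies the bounds in~\eqref{e.sigma}, and is smooth with $\det\nabla^2\sigma=1$ outside a discrete set. In particular, the constants do not depend on~$m$. Note that $|\nabla\sigma(\eta)|\leq C|\eta|$. We write $A_s:=B_{2s}\setminus B_s$, and call~$\theta$ an \emph{angle function} if $\theta-\arg x$ is smooth and single-valued.

The next lemma says that winding around an annulus costs at least as much for~$\sigma$ as it does for~$\frac12|\eta|^2$, up to an additive constant.

\begin{lemma}
\label{l.capacity}
Let $0<r\leq R$, and let~$\theta$ be an angle function such that $\|\nabla\theta\|_{\uL^p(A_s)}\leq C/s$ for $s\in[r/2,R]$. Then
\begin{equation*}
\int_{B_R\setminus B_r}\sigma(\nabla\theta)\geq\pi\log\frac Rr-C .
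\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $R/r$ is large.

\emph{Step 1.} We modify~$\sigma$ at small and large slopes. Consider the function $q(\eta)=\frac12|\eta|^2\exp(\gamma(\log|\eta|))$, where~$\gamma$ is smooth, $|\gamma|\leq C$ and $|\gamma'|+|\gamma''|\leq\frac1{10}$. It satisfies $cI\leq\nabla^2q\leq CI$. For $C_1$ large, we can choose~$\gamma$ so that
\begin{itemize}
\item $q>\sigma$ near the circles $|\eta|=1/R$ and $|\eta|=1/r$;
\item $q<\sigma$ for $C_1/R\leq|\eta|\leq1/(C_1r)$;
\item $q=\frac12|\eta|^2$ for $|\eta|\leq1/(C_1R)$ and for $|\eta|\geq C_1/r$.
\end{itemize}
The function equal to $\max\{\sigma,q\}$ between the two circles, and to~$q$ elsewhere, is convex. Mollify it radially on a very small scale, and subtract a constant, to get a smooth convex~$\tilde\sigma$ equal to $\frac12|\eta|^2$ for $|\eta|\notin[1/(CR),C/r]$. It satisfies $0\leq\tilde\sigma\leq C|\eta|^2$ and
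\begin{equation}
\label{e.modify}
|\tilde\sigma(\eta)-\sigma(\eta)|\leq C(R^{-2}+r^{p-2}|\eta|^p).
\end{equation}
Put $\Sigma=\nabla^2\tilde\sigma$. Since $\sqrt{\det}$ is concave and increasing on nonnegative matrices,
\begin{equation}
\label{e.det}
\det\Sigma\geq c,\quad\mbox{and}\quad\det\Sigma\geq1\mbox{ unless }R|\eta|\mbox{ or }r|\eta|\mbox{ belongs to }[C^{-1},C].
\end{equation}
By interpolating $\theta-\arg x$ to its means on~$A_{r/2}$ and~$A_R$, we extend~$\theta$ from $B_R\setminus B_r$ to an angle function on $\R^2\setminus\{0\}$. The extension obeys the same bounds, and $\nabla\theta=\nabla\arg x$ outside $B_{2R}\setminus B_{r/2}$. Summing~\eqref{e.modify} over dyadic annuli, we see that it suffices to prove
\begin{equation}
\label{e.renorm}
\mathcal W:=\int_{\R^2}\Bigl(\tilde\sigma(\nabla\theta)-\frac1{2|x|^2}\Bigr)dx\geq-C .
\end{equation}
The integrand here vanishes outside $B_{CR}\setminus B_{r/C}$.

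\emph{Step 2.} We construct the minimizer by the classical hodograph method (see~\cite{KP} for its use with surface tensions). The matrix $\mathbf b=J^t\Sigma J$ has divergence-free rows and equals~$I$ near zero and infinity. Let $X_0(\eta)=-J\eta/|\eta|^2$. Solve $\nabla\cdot\mathbf b\nabla\Phi=\nabla\cdot(I-\mathbf b)X_0$ with $\nabla\Phi\in L^2(\R^2)$, and set $X=X_0+\nabla\Phi$. Then~$X$ is smooth away from zero, $\nabla X$ is symmetric, and $\operatorname{tr}(\mathbf b\nabla X)=0$. Hence the conjugate~$\bar X$ is quasiregular, with a distortion constant that plays no role.

The function~$\Phi$ is harmonic near zero and infinity. So $X$ and~$\nabla X$ agree there with $X_0$ and~$\nabla X_0$ up to a relative error $O(\min\{|\eta|,|\eta|^{-1}\})$. The holomorphic factor of~$\bar X$ thus has a single simple pole and vanishes at infinity. Therefore~$X$ is a homeomorphism of $\R^2\setminus\{0\}$, and $j:=-\det\nabla X\geq0$.

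\emph{Step 3.} Let $A=\{\ep<|\eta|<1/\ep\}$ and $N=4\pi\log(1/\ep)$. We let $\ep\to0$ with everything else fixed. The substitution $x=X(\eta)$ and convexity give
\begin{equation*}
\mathcal W+\frac N2+o(1)=\int_A\tilde\sigma(\nabla\theta\circ X)j\geq\int_A\tilde\sigma j+\int_A\nabla\tilde\sigma\cdot(\nabla\theta\circ X-\eta)j .
\end{equation*}
The last integral equals $\int_A\alpha\wedge\beta$, where $\alpha=J\nabla\tilde\sigma\cdot dX$ and $\beta=(\nabla\theta\circ X-\eta)\cdot dX$. The form~$\alpha$ is closed because $\operatorname{tr}(\mathbf b\nabla X)=0$, and~$\beta$ is closed because~$\nabla X$ is symmetric. Since $(\nabla\arg)\circ X_0=\eta$, we have $\beta=O(\min\{1,|\eta|^{-2}\})$. So~$\beta$ is the differential of a bounded function. Since $J\eta\cdot dX_0$ vanishes along circles about the origin, $\int_{\partial A}|\alpha|=O(\ep)$. By Stokes' theorem, $\int_A\alpha\wedge\beta\to0$.

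As~$X$ is locally a gradient, $j=\frac12\sum_{k,l}\partial_k\partial_l((JX)_k(JX)_l)$. We integrate by parts twice in $\int_A\tilde\sigma j$. The boundary terms converge to those for $\frac12|\eta|^2$ and~$X_0$, which do not depend on the radius and so cancel. We conclude that
\begin{equation}
\label{e.hodo}
\mathcal W+\frac N2\geq\frac12\int_AJX\cdot\Sigma JX+o(1).
\end{equation}

\emph{Step 4.} We now use the determinant. The map $w=\frac12(\eta+\nabla\tilde\sigma)$ is a diffeomorphism of~$\R^2$. It is the identity near zero and infinity, and $c|\eta|\leq|w|\leq C|\eta|$. Put $\Psi=\log|w|$. If $s_1,s_2$ are the eigenvalues of~$\Sigma$, then
\begin{equation*}
\nabla\Psi\cdot\Sigma^{-1}\nabla\Psi\leq\max_k\frac{(1+s_k)^2}{4s_k|w|^2}=\max_k\frac{s_k+1}{s_k+\det\Sigma}\cdot\frac{\det\nabla w}{|w|^2}.
\end{equation*}
By~\eqref{e.det} and a change of variables, $\int_A\nabla\Psi\cdot\Sigma^{-1}\nabla\Psi\leq N+C$. The closed form $X\cdot d\eta$ has period~$-2\pi$, so
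\begin{equation*}
N=\Bigl|\int_A\nabla\Psi\cdot JX\Bigr|\leq\frac12\int_AJX\cdot\Sigma JX+\frac{N+C}2 .
\end{equation*}
Together with~\eqref{e.hodo}, this gives~\eqref{e.renorm}.
\end{proof}

The effective equation for a logarithm $h+i\theta$ is $J\nabla h\in\partial\sigma(\nabla\theta)$. With~$\sigma^*$ the Legendre transform, we measure its failure by
\begin{equation}
\label{e.gap}
\mathsf e:=\sigma(G)+\sigma^*(F)-F\cdot G\geq0,\qquad\mbox{where }F=J\nabla h,\ G=\nabla\theta .
\end{equation}

\begin{lemma}
\label{l.growth}
Let $4\leq r\leq R$. Suppose that~$h$ is smooth,~$\theta$ is an angle function and, for every $s\in[r/2,8R]$,
\begin{equation}
\label{e.hyp}
\|F\|_{\uL^p(A_s)}+\|G\|_{\uL^p(A_s)}\leq\frac Cs
\quad\mbox{and}\quad
\int_{A_s}\mathsf e\leq Cs^{-1/8}.
\end{equation}
Then $h(Re_1)-h(re_1)\geq\log(R/r)-C$.
\end{lemma}

\begin{proof}
Let $\Theta_s=\Theta_1(\cdot/s)$, where~$\Theta_1$ is smooth, radially nonincreasing, equal to one on~$B_1$ and supported in~$B_2$. We have $\int\nabla\Theta_s\wedge G=-2\pi$, and $\osc_{A_s}h\leq C$ because $p>2$. Integrating by parts, we get
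\begin{equation*}
\int(\Theta_R-\Theta_r)F\cdot G=2\pi\bigl(h(Re_1)-h(re_1)\bigr)+O(1).
\end{equation*}
By Lemma~\ref{l.capacity}, it is enough to prove the Pohozaev-type inequality
\begin{equation}
\label{e.poho}
\int(\Theta_R-\Theta_r)\bigl(F\cdot G-2\sigma(G)\bigr)\geq-C .
\end{equation}

\emph{Step 1.} Dilations. For $t\in(0,1]$, put $G_t(x)=G((1+t)x)$ and
\begin{equation*}
\mathsf e_t:=\sigma(G_t)+\sigma^*(F)-F\cdot G_t\geq0,
\qquad
w_t:=\frac1t\int_0^tx\cdot G_{t'}\,dt' .
\end{equation*}
Then $(1+t)G_t=G+t\nabla w_t$. Let $\Theta=\Theta_{s'}-\Theta_s$ with $r/2\leq s\leq s'\leq2R$. We change variables in $\int\Theta\sigma(G_t)$, use $\nabla\cdot F=0$ in $\int\Theta F\cdot G_t$, and expand in~$t$. By~\eqref{e.hyp}, this gives
\begin{multline}
\label{e.dilate}
0\leq\frac1t\int\Theta\,\mathsf e_t=\int\Theta\bigl(F\cdot G-2\sigma(G)\bigr)+\int\bigl(w_tF-\sigma(G)x\bigr)\cdot\nabla\Theta\\
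+O\bigl(t\log(2s'/s)+t^{-1}s^{-1/8}\bigr).
\end{multline}
Taking $\Theta=\Theta_{2s}-\Theta_{s/2}$, we get $\int_{A_s}\mathsf e_t\leq C(t+s^{-1/8})$ for $s\in[r,R]$.

\emph{Step 2.} We claim that
\begin{equation}
\label{e.strict}
\int_{A_s}|G_t-G|^2\leq\frac C{\log s}\qquad\mbox{if }s\in[r,R]\mbox{ and }t\leq s^{-1/32}.
\end{equation}
The reason is the strict convexity which the Monge--Amp\`ere inequality forces in two dimensions (compare~\cite{H}). Fix a point with $G_t\neq G$, put $M=|F|+|G|+|G_t|$, and suppose that $\mathsf e+\mathsf e_t\leq\ep M^2$ with $\ep<1$. The convex function
\begin{equation*}
k(\eta)=M^{-2}\bigl(\sigma(M\eta)+\sigma^*(F)-MF\cdot\eta\bigr)\geq0
\end{equation*}
has bounded gradient in~$B_3$. It is at most~$\ep$ on a segment in~$\overline B_1$ of length $\ell=|G_t-G|/M$. Choose coordinates in which this segment is $[0,\ell]\times\{0\}$, and let~$I$ be the middle third of $[0,\ell]$. For almost every $y\in(0,1)$, convexity gives $\int_I\partial_1^2k(\cdot,y)\leq C(\ep+y)/\ell$. Since $\partial_1^2k\,\partial_2^2k\geq1$, the Cauchy--Schwarz inequality yields $\int_I\partial_2^2k(\cdot,y)\geq c\ell^3/(\ep+y)$. Integrating in~$y$, we get $C\ell\geq c\ell^3\log(1/\ep)$. So at every point,
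\begin{equation*}
|G_t-G|^2\leq\frac{CM^2}{\log(1/\ep)}+\frac{\mathsf e+\mathsf e_t}\ep .
\end{equation*}
Taking $\ep=s^{-1/64}$ and integrating proves~\eqref{e.strict}.

\emph{Step 3.} Put $b(s)=\int((x\cdot G)F-\sigma(G)x)\cdot\nabla\Theta_s$, so that $|b(s)|\leq C$. Let $s_0=r$ and $s_{j+1}=\min\{s_j^2,R\}$, stopping when~$R$ is reached. Apply~\eqref{e.dilate} with $(s,s')=(s_j,s_{j+1})$ and $t=s_j^{-1/16}\leq s_{j+1}^{-1/32}$. By~\eqref{e.strict}, we may replace~$w_t$ by $x\cdot G$ at both ends, and we obtain
\begin{equation*}
\int(\Theta_{s_{j+1}}-\Theta_{s_j})\bigl(F\cdot G-2\sigma(G)\bigr)+b(s_{j+1})-b(s_j)\geq-\frac C{(\log s_j)^{1/2}}\geq-C2^{-j/2}.
\end{equation*}
Summing over~$j$ gives~\eqref{e.poho}.
\end{proof}

\section{Analyticity in two dimensions}
\label{s.plane}

Let $\cP_n$ be the space of entire $\a$--holomorphic functions whose real part is in~$\A_n^0$. By the Avellaneda--Lin theorem, $\dim\A_n^0=2n+1$, so~$\cP_n$ has real dimension $2n+2$. The approximations in Theorem~\ref{t.plane} will be obtained by interpolation in this space.

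\begin{lemma}
\label{l.interp}
Every nonzero $P\in\cP_n$ has the form $Q\circ H$, where~$H$ is $K$--quasiconformal, $H(0)=0$, and~$Q$ is a complex polynomial of degree at most~$n$. In particular, exactly one element of~$\cP_n$ takes given complex values at $n+1$ distinct points. Moreover, if~$f$ is $\a$--holomorphic in~$B_s$ and agrees with $P\in\cP_n$ at $n+1$ distinct points of~$B_{s/2}$, then
\begin{equation}
\label{e.interp}
\sup_{B_{2s}}|P|\leq C^n\sup_{B_s}|f| .
\end{equation}
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For the first claim, we may assume $P\notin\cP_{n-1}$. By~\eqref{e.qs}, the holomorphic factor~$Q$ of~$P$ has polynomial growth, so it is a polynomial. By the Avellaneda--Lin theorem, $s^{-n}\Re P(s\,\cdot)$ converges as $s\to\infty$ to a nonzero homogeneous $\ahom$--harmonic polynomial of degree~$n$, and the fluxes converge weakly. By~\eqref{e.meyers}, $s^{-n}P(s\,\cdot)$ then converges locally uniformly to a homogeneous $\ahom$--holomorphic polynomial. This limit is~$z^n$ up to orientation-preserving linear maps of the source and target. Hence~$Q$ has degree~$n$. The second claim follows by counting dimensions.

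Let $M=\sup_{B_s}|f|$. Every circle $|x|=s'$ with $s/2\leq s'<s$ contains a point where $|P|\leq M$. Otherwise, by Rouch\'e's theorem, $P-f$ would have at most~$n$ zeros in~$B_{s'}$. Choose such points $x_0,\ldots,x_n$ with $|x_j|=\frac s2(1+\frac j{n+1})$, and normalize $\sup_{B_{2s}}|H|=1$. By~\eqref{e.qs}, we have $|H(x_j)-H(x_k)|\geq c(|j-k|/(n+1))^K$. Lagrange's formula for~$Q$ now gives
\begin{equation*}
\sup_{B_{2s}}|P|\leq C^nM\sum_{j=0}^n\Bigl(\frac{(n+1)^n}{j!\,(n-j)!}\Bigr)^K\leq C^nM .\qedhere
\end{equation*}
\end{proof}

\begin{proposition}[Schwarz lemma]
\label{p.schwarz}
If $m\geq1$ and $Z\in\cP_m$ has~$m$ distinct zeros in~$B_1$, then, for all $1\leq r\leq R$,
\begin{equation}
\label{e.schwarz}
\sup_{B_r}|Z|\leq\Bigl(\frac{Cr}R\Bigr)^m\sup_{B_R}|Z| .
\end{equation}
\end{proposition}

\begin{proof}
The estimate is trivial if $R/r$ is bounded, and estimates on adjacent ranges of scales can be multiplied. So it suffices to treat the cases $Cm\leq r\leq R/C$ and $C\leq r\leq R\leq m$. We assume $Z\not\equiv0$.

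\emph{Step 1.} The case $Cm\leq r\leq R/C$. By Theorem~\ref{t.sharp} and~\eqref{e.meyers}, there is $P\in\cP_{m-1}$ such that $\sup_{B_r}|P-Z|$ is at most the right side of~\eqref{e.schwarz}. The function $f=P-Z$ agrees with~$P$ at the~$m$ zeros of~$Z$. So~\eqref{e.interp} gives the same bound for~$P$, and hence for~$Z$.

\emph{Step 2.} From now on, $C\leq r\leq R\leq m$. Write $Z=a\prod_{j=1}^m(H-H(z_j))$, with $z_j\in B_1$. By~\eqref{e.qs}, for $|x|\geq C$ each factor is comparable to $\sup_{B_{|x|}}|H|$, and this quantity is doubling. Hence the multivalued function $g:=m^{-1}\log Z$ satisfies, for $s\geq C$,
\begin{equation}
\label{e.logZ}
\Re g=\frac1m\log\sup_{B_s}|Z|+O(1)\ \mbox{ on }A_s,
\qquad
\|\nabla g\|_{\uL^p(A_s)}\leq\frac Cs .
\end{equation}
The second bound follows from the first and~\eqref{e.meyers}.

Let~$\varphi$ be a standard mollifier supported in~$B_1$. Put $L=L(x)=|x|^{1/2}$ and $\varphi_x=L^{-2}\varphi((\cdot-x)/L)$, and define
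\begin{equation*}
\tilde g(x)=h(x)+i\theta(x):=\int\varphi_x\,g,
\qquad
M(x):=|x|^{-1}+\|\nabla g\|_{\uL^2(B_L(x))}.
\end{equation*}
Then~$\theta$ is an angle function, $h=\Re g+O(1)$, and
\begin{equation}
\label{e.moll}
\Bigl|\nabla\tilde g(x)-\int\varphi_x\nabla g\Bigr|\leq\frac{CM}L,
\qquad
\|M\|_{\uL^p(A_s)}\leq\frac Cs .
\end{equation}
In particular $|\nabla\tilde g|\leq CM$, which gives the first bound in~\eqref{e.hyp}. Once we prove the second, with $\sigma=\sigma_m$, the proposition follows from Lemma~\ref{l.growth} and~\eqref{e.logZ}.

\emph{Step 3.} We compare~$g$ with exponential solutions. This is a quantitative form of Minty's monotonicity argument. Fix~$x$ with $C\leq|x|\leq32m$, so that $1/m\leq CM$. Let $\zeta=\xi+i\eta$ satisfy $m\eta\in\Omega$, $|\eta|\leq CM$ and $J\xi=\nabla\sigma_m(\eta)$. Proposition~\ref{p.sigma}, applied to~$m\zeta$, gives~$g'$ such that $e^{mg'}$ is $\a$--holomorphic and
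\begin{equation*}
\osc_{y\in B_{2L}(x)}(g'(y)-\zeta\cdot y)\leq CM\log L .
\end{equation*}
By~\eqref{e.meyers}, we also have $\|\nabla g'\|_{\uL^2(B_L(x))}\leq CM$. Lemma~\ref{l.compare} for $mg$ and~$mg'$, followed by~\eqref{e.null}, yields
\begin{equation*}
\int\varphi_x\det(\nabla g-\zeta)\geq-CM^2L^{-1}\log L .
\end{equation*}
Since $\det$ is a quadratic form, this and~\eqref{e.moll} imply, in the notation of~\eqref{e.gap},
\begin{equation}
\label{e.minty}
(F-\nabla\sigma_m(\eta))\cdot(G-\eta)=\det(\nabla\tilde g-\zeta)\geq-D,
\end{equation}
where
\begin{equation*}
D(x):=\int\varphi_x\det\nabla g-\det\nabla\tilde g(x)+CM^2L^{-1/2}.
\end{equation*}
Letting $\eta\to G$ shows that $D\geq0$. Let~$\eta_1$ maximize $F\cdot\eta-\sigma_m(\eta)$, so that $|\eta_1|\leq CM$, and put $\eta_t=G+t(\eta_1-G)$. By~\eqref{e.minty},
\begin{equation}
\label{e.eD}
\mathsf e=\int_0^1(F-\nabla\sigma_m(\eta_t))\cdot(\eta_1-G)\,dt\leq\int_0^1\min\{D/t,CM^2\}\,dt\leq CMD^{1/2}.
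\end{equation}

\emph{Step 4.} We show that~$D$ is small on average. Let $s\in[r/2,8R]$. Let $0\leq\Theta\leq1$ equal one on~$A_s$ and be supported in $B_{4s}\setminus B_{s/2}$, with $|\nabla\Theta|\leq C/s$. For $|y|\leq1$, the map $x\mapsto x+L(x)y$ has Jacobian $1+O(s^{-1/2})$ there, and it changes~$\Theta$ by $O(s^{-1/2})$. So, by~\eqref{e.logZ},
\begin{equation*}
\int\Theta(x)\Bigl(\int\varphi_x\det\nabla g\Bigr)dx=\int\Theta\det\nabla g+O(s^{-1/2}).
\end{equation*}
The function $g-\tilde g$ is single-valued, and its~$L^2$ norm on the support of~$\Theta$ is at most $Cs^{1/2}$. By~\eqref{e.null}, $\int\Theta(\det\nabla g-\det\nabla\tilde g)=O(s^{-1/2})$. Therefore
\begin{equation*}
\int_{A_s}D\leq\int\Theta D\leq Cs^{-1/4}.
\end{equation*}
With~\eqref{e.eD} and the Cauchy--Schwarz inequality, this gives $\int_{A_s}\mathsf e\leq Cs^{-1/8}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.plane}]
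Let~$f$ be the $\a$--holomorphic function with $\Re f=u$ and $\Im f(0)=0$. By~\eqref{e.meyers}, $M:=\sup_{B_{R/2}}|f|\leq C\|u\|_{\uL^2(B_R)}$. Fix distinct points $z_0,z_1,\ldots$ in~$B_{1/4}$. Let $P_m\in\cP_m$ agree with~$f$ at $z_0,\ldots,z_m$, and set $\psi_m=\Re P_m$. By~\eqref{e.interp}, we have $\sup_{B_R}|P_m|\leq C^mM$. This proves~\eqref{e.plane} for $r\geq R/4$.

Let $1\leq r\leq R/4$ and $x\in B_r\setminus\{z_0,\ldots,z_m\}$. Let $P\in\cP_{m+1}$ agree with~$f$ at $z_0,\ldots,z_m$ and at~$x$. Then $Z=P-P_m$ has $m+1$ zeros in~$B_1$, and $\sup_{B_R}|Z|\leq C^{m+1}M$ by~\eqref{e.interp}. Proposition~\ref{p.schwarz} gives
\begin{equation}
\label{e.sup}
|f(x)-P_m(x)|=|Z(x)|\leq\Bigl(\frac{Cr}R\Bigr)^{m+1}M .
\end{equation}
This proves~\eqref{e.plane} in the remaining range.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.series}]
Take $w_0=\psi_0$ and $w_m=\psi_m-\psi_{m-1}$, and use~\eqref{e.sup} with $r=cR$. For an entire solution, observe that the functions~$\psi_m$ do not depend on~$R$.
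\end{proof}

\section{Optimality in higher dimensions}
\label{s.example}

In this section, $d\geq3$ and constants depend only on~$d$. We construct a slowly growing Bloch solution supported in a tube. It is made to vanish by switching to higher and higher frequencies, an idea due to Pli\'s~\cite{P} and Miller~\cite{Mi}; see also~\cite{Fil,KLP}. Our addition is a twist along the axis of the tube.

\begin{lemma}
\label{l.tube}
For every $\Lambda\geq C$, there are a symmetric periodic field $I\leq\a\leq\Lambda I$ with $\ahom\geq c\Lambda I$, a number $0<\mu\leq C\Lambda^{-1/2}$, and an entire solution~$W$ such that
\begin{equation*}
W(\cdot+e_d)=e^{2\pi\mu}W
\quad\mbox{and}\quad
\operatorname{supp}W\subseteq\{x_1^2+\cdots+x_{d-1}^2<\tfrac1{16}\}.
\end{equation*}
On $\{0<x_d<1\}$, we have $|W|+|\nabla W|\leq C$ and $\|W\|_{L^2}\geq c$.
\end{lemma}

\begin{proof}
We first work in variables $(t,y_1,y_2)$. For $\Psi=(\Psi_1,\Psi_2)$, the field $F=(\nabla_y\cdot\Psi,-\partial_t\Psi)$ is divergence free. Call $(W,\Psi)$ \emph{admissible} if
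\begin{equation*}
F\cdot\nabla W\geq c(|F|^2+|\nabla W|^2).
\end{equation*}
In that case $F=\a\nabla W$ for the symmetric, uniformly elliptic field
\begin{equation}
\label{e.field}
\a=I-\frac{\nabla W\otimes\nabla W}{|\nabla W|^2}+\frac{F\otimes F}{F\cdot\nabla W},
\end{equation}
where we put $\a=I$ if $\nabla W=0$.

\emph{Step 1.} One change of frequency. Let
\begin{equation*}
W=\alpha(t)\cos y_1+\beta(t)\cos2y_2,
\qquad
\Psi=\bigl(\alpha'(t)\sin y_1,\tfrac12\beta'(t)\sin2y_2\bigr).
\end{equation*}
Where $\alpha,\beta>0$, we have $F=\operatorname{diag}(1,\alpha''/\alpha,\beta''/4\beta)\nabla W$. Take $\alpha=e^{-t}$ for $t\leq T$, and cut it off to zero on $[T,T+1]$. Take $\beta=e^{-t/2}$ on $[-T,T+1]$, and cut it off to zero on $[-T-1,-T]$. For $t\geq T+1$, let $-\beta'/\beta$ increase from~$\frac12$ to the final value~$2$, slowly enough that $\beta''>0$.

Each mode alone is admissible before it is cut off, and has no critical points. On each cutoff interval, the mode being cut off is smaller than the other by a factor $O(e^{-T/2})$. Fix~$T$ large, put $t_-=-T-2$, and take~$t_+$ so large that $\beta'=-2\beta$ near~$t_+$ and $\beta(t_+)\leq\frac14\alpha(t_-)$. Then $(W,\Psi)$ is admissible for $t\in[t_-,t_+]$, and the critical points of~$W$ lie in $[-T,T]\times(\frac\pi2\Z)^2$.

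\emph{Step 2.} Iteration. Starting at $t=0$, place copies of this block one after another. The $j$th copy, $j\geq0$, is shrunk by the factor~$2^{-j}$ in all variables, and has the indices~$1$ and~$2$ exchanged if~$j$ is odd. Multiply the copies by constants so that they join smoothly and $W=e^{-t}\cos y_1$ near $t=0$. These constants are $O(4^{-j})$. Extending by zero for $t\geq t_*:=2(t_+-t_-)$, we obtain an admissible Lipschitz pair on $\{t\geq0\}$.

\emph{Step 3.} The twist. Choose a smooth $\kappa_0(t,s)$ such that $\kappa_0-s$ is $2\pi$--periodic in~$s$ and vanishes near $t=t_\pm$, and $\nabla\kappa_0=0$ near $[-T,T]\times\frac\pi2\Z$. On the $j$th block, put $\kappa=2^{-j}\kappa_0(t',2^jy_2)$, where $t'\in[t_-,t_+]$ is the rescaled variable. By compactness and scaling,
\begin{equation*}
(|W|+|\Psi|)|\nabla\kappa|\leq C|\nabla W| .
\end{equation*}
So $e^{\mu\kappa}(W,\Psi)$ is admissible, uniformly in $\mu\in(0,c]$. We replace $(W,\Psi)$ by this pair. It is multiplied by $e^{2\pi\mu}$ when~$y_2$ increases by~$2\pi$, so the field~\eqref{e.field} is $2\pi$--periodic in~$y_1$ and~$y_2$. At $t=0$, we have $W=e^{\mu y_2}\cos y_1$, and the $t$--component of~$F$ is~$-W$.

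\emph{Step 4.} The core of the tube. Regard $(\rho,y_1)=(3+t,y_1)$ as polar coordinates in a plane, and transform the equation accordingly. The Bessel function~$\mathrm J_1$ satisfies $\mathrm J_1(3)>0>\mathrm J_1'(3)$. For $\rho<3$, define
\begin{equation*}
W=e^{\mu y_2}\frac{\mathrm J_1(\rho)}{\mathrm J_1(3)}\cos y_1,
\qquad
\a=-\frac{\mathrm J_1(3)}{3\mathrm J_1'(3)}\operatorname{diag}(1,1,\mu^{-2}),
\end{equation*}
where the last entry corresponds to~$y_2$. This is a solution, and its values and flux match at $\rho=3$. We now have a solution on $D\times\R$, where~$D$ is the disc of radius $t_*+4$. It vanishes near $\partial D\times\R$, and $cI\leq\a\leq C\mu^{-2}I$.

\emph{Step 5.} If $d>3$, take the product with~$\TT^{d-3}$, with identity coefficients and~$W$ constant in the new variables. By repeatedly forming solids of revolution, we can embed $\overline D\times\TT^{d-3}$ smoothly in $B_{1/4}\subseteq\R^{d-1}$. Transform the equation by this embedding and by $y_2=2\pi x_d$. After multiplication by a constant, $I\leq\a\leq C\mu^{-2}I$, and we choose~$\mu$ so that $C\mu^{-2}=\Lambda$. Repeat the coefficients in all integer translates of the tube, set $\a=\Lambda I$ elsewhere, and extend~$W$ by zero outside the original tube.

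The slabs $\{|x_k-\frac12|<\frac14\}$, $k=1,2$, miss the tubes, and every coordinate direction is parallel to one of them. The variational formula for~$\ahom$ therefore gives $p\cdot\ahom p\geq\frac12\Lambda\max_ip_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.example}]
Let~$\a$ and~$W$ be as in Lemma~\ref{l.tube}. Let $\varphi=\varphi(x_d)$ be smooth, equal to one for $x_d\leq0$ and to zero for $x_d\geq1$. Define
\begin{equation*}
\ell(v):=\int\nabla\varphi\cdot(v\,\a\nabla W-W\a\nabla v).
\end{equation*}
By the Caccioppoli inequality, $|\ell(v)|\leq C\Lambda\|v\|_{L^2(B_3)}$ for every solution~$v$ in~$B_3$. If $\psi\in\A_m^0$, then $\psi\a\nabla W-W\a\nabla\psi$ is divergence free and supported in the tube. So $\ell(\psi)$ does not change when~$\varphi$ is translated. Since~$W$ decays exponentially as $x_d\to-\infty$, it follows that $\ell(\psi)=0$.

Choose an integer $N\leq CR$ such that $E_R\subseteq\{x_d>-N\}$. Let~$f$ equal~$W$ on $\{-N-1<x_d<-N\}$ and zero elsewhere, so that $\|f\|_{L^2}\geq c\exp(-C\Lambda^{-1/2}R)$. Let $u\in\dot H^1(\R^d)$ solve $-\nabla\cdot\a\nabla u=f$. Then~$u$ solves~\eqref{e.pde} in~$E_R$, and $\|u\|_{\uL^2(E_R)}\leq C\|f\|_{L^2}$ by the Sobolev inequality. Testing the equation for~$u$ with~$\varphi W$, and that for~$W$ with~$\varphi u$, gives $\ell(u)=-\|f\|_{L^2}^2$. In particular $u\not\equiv0$ in~$B_3$. For every~$m$ and every $\psi\in\A_m^0$,
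\begin{equation*}
c\|f\|_{L^2}\|u\|_{\uL^2(E_R)}\leq\|f\|^2_{L^2}=|\ell(u-\psi)|\leq C\Lambda\|u-\psi\|_{L^2(B_3)} .
\end{equation*}
This proves~\eqref{e.example}.
\end{proof}

\end{document}
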